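\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Uniform ergodicity for a surface growth PDE\\ with linear instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a surface growth equation driven by space-time white noise, on a
circle of any length and with its linear instability. In this setting even the
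existence of a stationary solution was open. We construct Markov solutions that
satisfy a family of entropy inequalities. Each of them has a unique invariant
measure and converges to it exponentially fast in total variation, uniformly over
all initial conditions in $L^2$. Under the invariant measure, the probability that
the $L^2$ norm exceeds a large $R$ lies between $\e^{-CR^3}$ and $\e^{-cR^3}$.
\end{abstract}

\section{Introduction}
The subject of this paper is the long time behaviour of
\begin{equation}\label{e:main}
\dot h=-h_{xxxx}-\nu h_{xx}+(h_x^2)_{xx}+\eta ,
\end{equation}
a model for the height of an amorphous film during deposition (see Raible, Linz
\& H\"anggi \cite{RLH}). The height is $L$-periodic with zero mean,
$\nu\in\mathbf{R}$, and the main example of $\eta$ is space-time white noise.
The usual normalisation is $\nu=1$.

Set $\kappa=2\pi/L$. The equation is called \emph{stable} if $\nu<\kappa^2$ and
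\emph{unstable} otherwise. Hills form in the unstable case, which for $\nu=1$
comprises all $L\ge2\pi$. Since the non-linearity conserves the $L^2$ norm, the
energy balance alone does not show that their growth ever stops.

\subsubsection*{Known results on the model}
Uniqueness of weak solutions is unknown, with or without noise. We refer to the
survey of Bl\"omker \& Romito \cite{BR15}, and to O\.za\'nski \& Robinson
\cite{OR} for partial regularity. The results closest to ours are the following.
\begin{itemize}
\item[$\triangleright$] Without noise and with Neumann conditions, Stein \&
Winkler \cite{SW} found a bounded absorbing set for non-linear transforms of weak
solutions. Exponentials of the height are Lyapunov functionals when $\nu=0$
(Bl\"omker \& Romito \cite[Section 1.3]{BR09}).
\item[$\triangleright$] Bl\"omker \& Hairer \cite{BH} constructed stationary
solutions with a logarithmic moment, in the stable case and in the unstable case
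with Neumann conditions. Their moment bound was refined by Es-Sarhir \& Stannat
\cite{ES}.
\item[$\triangleright$] Bl\"omker, Flandoli \& Romito \cite{BFR} constructed Markov
families of solutions satisfying an energy inequality. For non-degenerate noise they
proved that each family is strong Feller in $H^1$ and, \emph{if $\nu=0$}, that it has
a unique invariant measure. Their argument gives no rate of convergence, and no
logarithmic moment uniformly in time.
\end{itemize}
The unstable periodic case is stated as an open problem in both
\cite[Section 5]{BH} and \cite[Section 5]{BFR}, and we know of no later solution.

\subsubsection*{Main results}
We single out a class of energy solutions, which we call \emph{entropy solutions}
(Definition \ref{d:sol}), and show that it contains a Markov family (Theorem
\ref{t:exist}). For all $L$ and $\nu$, every entropy solution satisfies
$$
P[\,\|h(t)\|_{L^2}>R\,]\le C\e^{-cR^3},\qquad t>0,\quad R\ge R_0(1+1/t),
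$$
whatever its initial condition (Theorem \ref{t:universal}). The order $1/t$ is
optimal. It follows that stationary solutions exist, also for degenerate noise.

Our main result is Theorem \ref{t:ergodic}. For non-degenerate noise, the transition
probabilities $p_t$ of any Markov family of entropy solutions have a unique
invariant measure $\mu$, and
$$
\sup_{y\in L^2}\|p_t(y,\cdot)-\mu\|_{\TV}\le C\e^{-ct},
\qquad
\e^{-CR^3}\le\mu[\,\|y\|_{L^2}>R\,]\le\e^{-cR^3},
$$
for all $t\ge0$ and all large $R$. The constants do not depend on the family.

In the stable case the entropy condition can be dropped. Every Markov family in the
sense of \cite{BFR} is then exponentially mixing, and the tails of its invariant
measure are at most Gaussian (Theorem \ref{t:stable}).

We do not prove uniqueness of solutions, so $\mu$ may depend on the family. Nor do we
know whether every energy solution is an entropy solution. In the unstable case our
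long time results concern entropy solutions only.

\subsubsection*{A comparison with previous methods}
In \cite{BH} the instability is handled by subtracting a fixed profile. This uses a
fixed point at which $h_x$ vanishes, and the circle has none. We use instead the
functionals $\int F(h)\,dx$ with $F''(r)=3-\arctan(r/M)$. They are equivalent to the
energy, uniformly in $M$. On them the non-linearity acts like a second order
viscosity of size $M$, up to an error of order $M^3$ (Lemma \ref{l:coercive}).
Since $M$ is free, this overcomes any $\nu$. The underlying integration by parts is
the one known for exponentials, and for those functionals the deterministic equation
is known to forget its initial condition \cite{SW,BR09}. What is new is the choice of
a scale of functionals with quadratic growth. They control both signs of $h$, and
their inequalities survive rough noise, weak limits and Markov selection.

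Several other ideas are borrowed. The notion of entropy solution is modelled on
Kruzhkov's \cite{Kr}. The selection principle is that of Krylov, in the form given
by Flandoli \& Romito \cite{FR}. The passage from a bound independent of the initial
condition to uniform mixing follows Tsatsoulis \& Weber \cite{TW}. Cutting the noise
at a frequency that depends on the size of the solution is a device used, for
instance, by Hairer \& Rosati \cite{HR}. For the 3D Navier--Stokes equations,
exponential mixing without uniqueness was proved by Odasso \cite{Od} and Romito
\cite{Ro}, with constants depending on the initial condition.

\subsubsection*{Layout of the paper}
Entropy solutions are defined in Section \ref{s:mart}, and Markov families of them are
built in Section \ref{s:exist}. Section \ref{s:feller} treats the regularising effect
of the noise. The results on the long time behaviour are in Section \ref{s:ergodic}.
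The estimates on which they rest are postponed to Sections \ref{s:apriori} and
\ref{s:tools}, which use only Section \ref{s:mart}.

\section{The martingale problem}\label{s:mart}
\subsection{Notations and assumptions}
Let $\T=\mathbf{R}/L\mathbf{Z}$, let $H^s$ be the Sobolev spaces of distributions on
$\T$ with zero mean, and set $H=H^0$. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and pairing of $L^2(\T)$, and $L^pX$ for
$L^p(0,T;X)$. We often use Poincar\'e's inequality $\kappa\|v\|\le\|v_x\|$ and
\begin{equation}\label{e:interp}
\|v_x\|_{L^p}\le C\|v\|^{\frac14+\frac1{2p}}\|v_{xx}\|^{\frac34-\frac1{2p}},
\qquad v\in H^2,\quad 2\le p<\infty .
\end{equation}
The total variation distance is $\|\mu-\mu'\|_{\TV}=\sup_B|\mu(B)-\mu'(B)|$.

Let $A=-\partial_x^4$. Let $(e_k)_{k\ge1}$ be the real trigonometric basis of $H$,
ordered by frequency, and $\Pi_N$ the projection on its first $N$ elements. The noise
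is the derivative of a $\mathcal{Q}$-Wiener process $W=\sum\alpha_k\beta_ke_k$, where
the $\beta_k$ are independent Brownian motions, $\mathcal{Q}e_k=\alpha_k^2e_k$, and
$0\le\alpha_k\le\bar\alpha$ for some $\bar\alpha>0$. White noise corresponds to
$\alpha_k=1$. Positive constants $c$, $C$ may depend on $L$, $\nu$ and $\mathcal{Q}$.

Let $\mathcal{Z}$ be the Polish space of continuous maps
$z:[0,\infty)\to C^1(\T)\cap H$ with $z(0)=0$. The law $\gamma$ of the
Ornstein--Uhlenbeck process $\int_0^t\e^{(t-r)A}\,dW$ is carried by $\mathcal{Z}$
(see Lemma \ref{l:gauss}). It is also carried by
$L^\infty_{loc}([0,\infty);H^\sigma)$ for every $\sigma<\frac32$
\cite[Section 6]{BFR}.

\subsubsection{The path space}
Let $h$ be the canonical process on $\Omega=C([0,\infty);H^{-4})$, let
$(\mathcal{B}_t)$ be its filtration, and set $\theta_sh=h(s+\cdot)$. For
$h\in\Omega\cap L^2_{loc}([0,\infty);H^1)$ define
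$$
V(t)=\e^{tA}h(0)+\int_0^t\e^{(t-r)A}(h_x^2-\nu h)_{xx}\,dr,\qquad Z=h-V,
$$
and $W(t)=Z(t)-A\int_0^tZ\,dr$. These are functions of the path $h$, and
\begin{gather}
\dot V=\mathcal{N}:=(-V_{xx}-\nu h+h_x^2)_{xx},\qquad V(0)=h(0),\label{e:V}\\
(Z\circ\theta_s)(t)=Z(s+t)-\e^{tA}Z(s).\label{e:shift}
\end{gather}

\subsection{Entropy solutions}
We call $F\in C^4(\mathbf{R})$ an \emph{entropy} if $F''$, $F'''$, $F''''$ are bounded
and
$$
F''\ge0,\qquad 2F'''+F''''\le0 .
$$
For $v\in H^2$ and $\zeta\in C^1(\T)$ set $\Psi_F(v)=\int_\T F(v)\,dx$ and
\begin{align*}
\D_F(v)&=\int_\T\Bigl(F''v_{xx}^2-\tfrac13(2F'''+F'''')v_x^4\Bigr)dx\ \ge0,\\
\Rm_F(v,\zeta)&=\int_\T\Bigl((F''v_{xx}+F'''v_x^2)(2v_x\zeta_x+\zeta_x^2)
+\nu F''v_x(v_x+\zeta_x)\Bigr)dx,
\end{align*}
where the derivatives of $F$ are evaluated at $v$. Suppose that $V\in H^2$ and
$Z\in C^1(\T)$ at some time. Let $w$ be smooth with zero mean, and write $h=v+\zeta$
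with $v=V-w$ and $\zeta=Z+w$. Then
\begin{equation}\label{e:identity}
\langle\mathcal{N},F'(v)\rangle=-\D_F(v)+\Rm_F(v,\zeta)+\langle Aw,F'(v)\rangle .
\end{equation}
Indeed $(F'(v))_{xx}=F''v_{xx}+F'''v_x^2$, and
$\int g(v)v_x^2v_{xx}=-\frac13\int g'(v)v_x^4$ for $g=F''$ and $g=F'''$.

\begin{definition}[entropy path]\label{d:path}
A path $h\in\Omega\cap L^2_{loc}([0,\infty);H^1)$ is an \emph{entropy path} if
\begin{enumerate}
\item[\textsf{[P1]}] $Z\in\mathcal{Z}$ and
$V\in L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);H^2)$,
\item[\textsf{[P2]}] $h(t)\to h(0)$ in $H$ as $t\downarrow0$,
\item[\textsf{[P3]}] for every entropy $F$ and every
$w\in C^\infty([0,\infty)\times\T)$ with zero spatial mean, the functions $v=V-w$ and
$\zeta=Z+w$ satisfy $\D_F(v)\in L^1_{loc}(0,\infty)$ and
$$
\frac{d}{dt}\Psi_F(v)+\D_F(v)\le\Rm_F(v,\zeta)-\langle\dot w-Aw,F'(v)\rangle
$$
in the sense of distributions on $(0,\infty)$.
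\end{enumerate}
It is an \emph{energy path} if \textsf{[P3]} is required only for $F(r)=r^2/2$.
\end{definition}
The right-hand side in \textsf{[P3]} is integrable on bounded intervals, by
\textsf{[P1]} and \eqref{e:interp} with $p=3$. Both classes of paths are Borel subsets
of $\Omega$ (Remark \ref{r:borel}).

\begin{definition}[entropy solution]\label{d:sol}
A probability $P$ on $\Omega$ is an \emph{entropy} (respectively \emph{energy})
\emph{solution} of \eqref{e:main} if it is carried by entropy (respectively energy)
paths, and $W$ is a $\mathcal{Q}$-Wiener process for $(\mathcal{B}_t)$ under $P$.
\end{definition}
The last condition says that, for every $s\ge0$, the process $Z\circ\theta_s$ has law
$\gamma$ and is independent of $\mathcal{B}_s$. The law of $h(0)$ is an arbitrary
probability on $H$. Mixtures of solutions are solutions.

\begin{remark}[Relation with earlier notions]
For $F(r)=r^2/2$, the case $w=0$ of \textsf{[P3]} implies the general one, because
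$\langle V,w\rangle$ can be differentiated by \eqref{e:V}. By Lemma \ref{l:good} below,
our energy solutions are therefore the energy martingale solutions of
\cite[Section 2]{BFR}. If \textsf{[P1]} holds and $h_x$ is locally $L^4$ in space and
time, then \textsf{[P3]} holds with equality, by the chain rule in the proof of Lemma
\ref{l:reg}. So the entropy condition restricts only singular solutions.
\end{remark}

A time $s$ is \emph{good} for a path $h$ if $h$ is right-continuous in $H$ at $s$.

\begin{lemma}\label{l:good}
Let $h$ be an entropy path.
\begin{enumerate}
\item[(i)] The path $h$ is continuous in $H$ at almost every time.
\item[(ii)] If $s$ is good and $t\ge s$, then, with the notation of \textsf{\upshape[P3]},
\begin{equation}\label{e:integrated}
\Psi_F(v(t))+\int_s^t\bigl(\D_F(v)-\Rm_F(v,\zeta)
+\langle\dot w-Aw,F'(v)\rangle\bigr)dr\le\Psi_F(v(s)).
\end{equation}
\item[(iii)] If $s$ is good, then $\theta_sh$ is an entropy path.
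\item[(iv)] If $h'\in\Omega$ equals $h$ on $[0,s]$ and $\theta_sh'$ is an entropy path,
then so is $h'$.
\end{enumerate}
The same statements hold for energy paths, with $F(r)=r^2/2$.
\end{lemma}
\begin{proof}
By \textsf{[P1]}, $V$ is weakly continuous in $H$. As $\Psi_F$ is convex and continuous,
$\Psi_F(v(t))$ is lower semi-continuous in $t$. Let $I(t)$, $t>0$, be the left-hand side
of \eqref{e:integrated} with $s=1$. By \textsf{[P3]}, $I$ equals a non-increasing function
$\tilde I$ almost everywhere. Hence $I(t)\le\tilde I(t+)$ for all $t>0$, with equality at
good times. This is (ii) for $s>0$.

Take $F(r)=r^2/2$ and $w=0$. If $\tilde I$ is continuous at $s$ and $\tilde I(s)=I(s)$,
we get $\limsup_{t\to s}\|V(t)\|\le\|V(s)\|$. With weak continuity this gives (i). The case
$s=0$ of (ii) follows from \textsf{[P2]}, by letting good times decrease to $0$.

The function $f(t)=\e^{tA}Z(s)$ is continuous in $C^1(\T)$, belongs to $L^2H^2$, is smooth
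for $t>0$, and solves $\dot f=Af$. By \eqref{e:shift}, passing from $h$ to $\theta_sh$ adds
$f$ to $V$ and subtracts it from $Z$. If we also add $f$ to $w$, then $v$, $\zeta$ and
$\dot w-Aw$ do not change. Since \textsf{[P3]} is local in time, it holds for $h$ on
$(s,\infty)$ if and only if it holds for $\theta_sh$ on $(0,\infty)$. This proves (iii).

In (iv), the same observation gives \textsf{[P1]} for $h'$, and \textsf{[P3]} on $(s,\infty)$.
Moreover $s$ is good for $h'$. So \eqref{e:integrated} holds for $h'$ on every interval that
starts at a good time and lies in $[0,s]$ or in $[s,\infty)$. Adding two such inequalities
covers the intervals that contain $s$, and \textsf{[P3]} follows.
\end{proof}

A time is \emph{regular} for a solution $P$ if it is $P$-a.s.\ good. By (i) and Fubini's
theorem, almost every time is regular, and so is $0$. If $s$ is regular, then by (iii)
$P\circ\theta_s^{-1}$ is a solution of the same kind as $P$.

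\section{Existence of Markov entropy solutions}\label{s:exist}
Following \cite{FR}, a measurable family $(P_y)_{y\in H}$ of solutions with
$P_y[h(0)=y]=1$ is \emph{a.s.\ Markov} if, for each $y$ and almost every $s$, the
conditional law of $\theta_sh$ given $\mathcal{B}_s$ under $P_y$ is $P_{h(s)}$. We call
such an $s$ a \emph{Markov time} for $y$.

\begin{theorem}\label{t:exist}
For all $L$, $\nu$ and $\mathcal{Q}$ there is an a.s.\ Markov family of entropy
solutions of \eqref{e:main}.
\end{theorem}

Let $\mathcal{C}(y)$ be the convex set of entropy solutions starting at $y$. They are
carried by weakly continuous $H$-valued paths. By \cite[Theorem 2.8]{FR}, an a.s.\ Markov
selection $P_y\in\mathcal{C}(y)$ exists if the following conditions hold.
\begin{enumerate}
\item The sets $\mathcal{C}(y)$ are non-empty and compact, and $y\mapsto\mathcal{C}(y)$
is Borel for the Hausdorff metric.
\item For each $P\in\mathcal{C}(y)$ and almost every $s$:
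\begin{enumerate}
\item the conditional law of $\theta_sh$ given $\mathcal{B}_s$ belongs to
$\mathcal{C}(h(s))$, $P$-a.s.;
\item if $P$ is continued after time $s$ by a $\mathcal{B}_s$-measurable kernel that
belongs $P$-a.s.\ to $\mathcal{C}(h(s))$, the resulting law belongs to $\mathcal{C}(y)$.
\end{enumerate}
\end{enumerate}
The two lemmas below verify these conditions, and so prove the theorem.

A spectral Galerkin approximation cannot be tested with $F'(v)$. We use instead a
regularisation in the spirit of Ladyzhenskaya,
\begin{equation}\label{e:reg}
\dot V=(-V_{xx}-\nu h+h_x^2)_{xx}+\eps(V_x^5)_x,\qquad h=V+z,\qquad V(0)=y .
\end{equation}
For $\eps\in(0,1]$, $y\in H$ and $z\in\mathcal{Z}$, let $S_\eps(y,z)$ consist of the
single path $h$ given by Lemma \ref{l:reg}. Let $S_0(y,z)$ be the set of entropy paths
with $h(0)=y$ and $Z=z$.

\begin{lemma}[Compactness lemma]\label{l:compact}
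A sequence of entropy solutions whose initial laws are tight on $H$ is tight on $\Omega$,
and its limit points are entropy solutions. Moreover, condition 1 holds.
\end{lemma}
\begin{proof}
More generally, let $\eps_n\to0$ in $[0,1]$, and let $(h_n,y_n,z_n)$ be random with
$h_n\in S_{\eps_n}(y_n,z_n)$ and $(y_n)$ tight on $H$. Assume that, for each $s$, the
process $z_n(s+\cdot)-\e^{\,\cdot A}z_n(s)$ has law $\gamma$ and is independent of
$h_n|_{[0,s]}$. By Lemma \ref{l:closed}, $h_n$ stays in a compact subset of $\Omega$ when
$(y_n,z_n)$ stays in a compact subset of $H\times\mathcal{Z}$. So the triples are tight.
By Skorokhod's theorem and the same lemma, every limit in law $(h,y,z)$ satisfies
$h\in S_0(y,z)$ a.s. The condition on law and independence passes to the limit, so the
law of $h$ is an entropy solution.

With $\eps_n=0$ this is the first claim. It shows that $\mathcal{C}(y)$ is compact. It
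also shows that, if $y_n\to y$, every sequence $P_n\in\mathcal{C}(y_n)$ has a limit point
in $\mathcal{C}(y)$, which implies measurability \cite[Lemma 12.1.8]{SV}. Finally take
$\eps_n=1/n$, $y_n=y$ and $z_n$ of law $\gamma$. The independence condition holds by Lemma
\ref{l:reg}, so $\mathcal{C}(y)$ is not empty.
\end{proof}

\begin{lemma}[Disintegration and reconstruction lemma]
Conditions 2(a) and 2(b) hold at every regular time $s$ of $P$.
\end{lemma}
\begin{proof}
We have $W\circ\theta_s=W(s+\cdot)-W(s)$. By L\'evy's characterisation, the condition on
$W$ amounts to countably many martingale properties. These are preserved by conditioning on
$\mathcal{B}_s$ and by continuation at time $s$ (\cite[Theorems 1.2.10 and 6.1.2]{SV}, used
in the same way in \cite[Section 3]{BFR}). The conditional laws are carried by entropy paths
by Lemma \ref{l:good}(iii), and the continued law is by Lemma \ref{l:good}(iv).
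\end{proof}

\section{The strong Feller property and small sets}\label{s:feller}
In this section the noise acts on all modes, in the same sense as in \cite{BFR}.
\begin{assumption}\label{a:noise}
$\inf_k\alpha_k>0$.
\end{assumption}
Given an a.s.\ Markov family, we write $p_t(y,\cdot)=P_y[h(t)\in\cdot\,]$.

\begin{theorem}\label{t:feller}
Under Assumption \ref{a:noise}, let $(P_y)_{y\in H}$ be an a.s.\ Markov family of energy
solutions.
\begin{enumerate}
\item[(i)] For $t>0$, the map $y\mapsto P_y\circ\theta_t^{-1}$ is continuous on $H^1$ in
total variation.
\item[(ii)] For all $y\in H$, all $s,t\ge0$ and all bounded Borel $\phi$, we have
$\E^{P_y}[\phi(h(s+t))|\mathcal{B}_s]=p_t\phi(h(s))$. In particular $(p_t)$ is a
semigroup on $H$.
\item[(iii)] For each $R$ there is $\delta>0$, independent of the family, such that
$$
\|p_3(y,\cdot)-p_3(y',\cdot)\|_{\TV}\le1-\delta\qquad\text{if }\|y\|,\|y'\|\le R .
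$$
\end{enumerate}
\end{theorem}
Part (i), and part (ii) for $y\in H^1$, are essentially in \cite[Section 4]{BFR}. We follow
the same strategy, and include the proofs because (iii) needs uniform constants.

Let $\chi$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The map
$\Phi_\rho(u)=\chi(\|u\|_{H^1}/\rho)(u_x^2-\nu u)$ is bounded and Lipschitz from $H^1$ to
$L^1$, and $\|\partial_x^2\e^{tA}\|_{L^1\to H^1}\le Ct^{-7/8}$. By the contraction principle,
\begin{equation}\label{e:cut}
u(t)=\e^{tA}y+\int_0^t\partial_x^2\e^{(t-r)A}\Phi_\rho(u(r))\,dr+z(t)
\end{equation}
has a unique solution $u=u_\rho(y,z)\in C([0,T];H^1)$. It is a Lipschitz function of
$(y,z)\in H^1\times C([0,T];H^1)$.

\begin{lemma}[Weak-strong uniqueness]\label{l:ws}
Let $h$ be an energy path with $h(0)=y\in H^1$, and let $u=u_\rho(y,Z)$. If
$\|u\|_{H^1}\le\rho$ on $[0,T]$, then $h=u$ on $[0,T]$.
\end{lemma}
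\begin{proof}
This is Serrin's argument. From \eqref{e:cut} and the bounds
$\|\e^{tA}\|_{H\to L^4}\le Ct^{-1/16}$ and
$\|\partial_x^3\e^{tA}\|_{L^1\to L^4}\le Ct^{-15/16}$ we get $u_x\in L^{16/3}L^4$.
Hence $\Phi_\rho(u)\in L^{8/3}L^2$. Maximal regularity and
$\|\e^{tA}y\|_{H^2}\le Ct^{-1/4}\|y\|_{H^1}$ show that $U=u-Z$ belongs to $L^{8/3}H^2$, with
$\dot U\in L^2H^{-2}$. Also $V\in L^2H^2$, and $\dot V\in L^{8/5}H^{-2}$ by \eqref{e:interp}.
These spaces are in duality, so the product rule holds for $\langle U,V\rangle$ and $\|U\|^2$
(apply $\Pi_N$ and let $N\to\infty$).

We combine these two identities with the energy inequality for $V$. Since
$\langle d_x^2,d_{xx}\rangle=0$, the difference $d=V-U$ satisfies
\begin{equation}\label{e:diff}
\begin{aligned}
\tfrac12\|d(t)\|^2
&\le\int_0^t\bigl(-\|d_{xx}\|^2+\nu\|d_x\|^2+2\langle u_xd_x,d_{xx}\rangle\bigr)dr\\
&\le C\int_0^t\bigl(1+\|u_x\|_{L^4}^{16/3}\bigr)\|d\|^2\,dr ,
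\end{aligned}
\end{equation}
by \eqref{e:interp} and Young's inequality. Gronwall's lemma gives $d=0$.
\end{proof}

\begin{lemma}\label{l:girsanov}
Let $Z$ have law $\gamma$ and $0<t\le1$. The laws of $u_\rho(y,Z)(t)$ and $u_\rho(y',Z)(t)$
are within $C_\rho t^{-1/2}\|y-y'\|_{H^1}$ in total variation.
\end{lemma}
\begin{proof}
We use a coupling by change of measure, as in \cite{ATW}. Let $u=u_\rho(y,Z)$ and
$\ell(r)=1-r/t$. On $[0,t]$, let $g$ be the mild solution of
$$
\dot g=Ag+\ell^{-1}\bigl(\Phi_\rho(u+\ell g)-\Phi_\rho(u)\bigr)_{xx},\qquad g(0)=y'-y .
$$
The map $g\mapsto\ell^{-1}(\Phi_\rho(u+\ell g)-\Phi_\rho(u))$ vanishes at $0$ and has the
Lipschitz constant of $\Phi_\rho$. So $g$ exists, is adapted, and satisfies
$\|g\|_{H^1}\le C_\rho\|y-y'\|_{H^1}$. The process $u+\ell g$ solves \eqref{e:cut} with
initial condition $y'$ and noise $W-t^{-1}\int_0^\cdot g\,dr$, and it equals $u$ at time $t$.
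Girsanov's theorem removes the shift of the noise at a cost in relative entropy of
$\frac1{2t^2}\E\int_0^t\|\mathcal{Q}^{-1/2}g\|^2dr\le C_\rho t^{-1}\|y-y'\|_{H^1}^2$.
Pinsker's inequality gives the claim.
\end{proof}

\begin{lemma}[Support lemma]\label{l:support}
Let $\mathcal{K}\subset C([0,T];H^1)$ be compact and $\eps>0$. There is $q>0$ such that, for
every $g\in\mathcal{K}$ and every energy solution $P$ starting at $g(0)$,
$$
P\bigl[\sup_{t\le T}\|h(t)-g(t)\|_{H^1}\le\eps\bigr]\ge q .
$$
\end{lemma}
\begin{proof}
Take $\rho\ge\eps+\sup_{g\in\mathcal{K}}\sup_t\|g(t)\|_{H^1}$. Solving \eqref{e:cut} for $z$,
we write $g=u_\rho(g(0),z_g)$. The paths $z_g$ form a compact subset of
$\{z\in C([0,T];H^1):z(0)=0\}$. The measure $\gamma$ has full support in this space, because
its Cameron--Martin space contains every smooth path from $0$ with finitely many modes. By a
finite covering, the balls of a given radius centred at the $z_g$ have measure bounded from
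below. We conclude by the Lipschitz continuity of $u_\rho$ and Lemma \ref{l:ws}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:feller}]
(i) By \eqref{e:cut}, $\|u(t)\|_{H^1}\le\|y\|_{H^1}+C_\rho t^{1/8}+\|z(t)\|_{H^1}$. So, if
$\|y\|_{H^1}\le\rho-1$, the probability that $u_\rho(y,Z)$ leaves the ball of radius $\rho$
before time $r$ is at most some $\omega_\rho(r)$, with $\omega_\rho(r)\to0$ as $r\downarrow0$.
Let also $\|y'\|_{H^1}\le\rho-1$ and $r\le\min\{t,1\}$. Choose $s\in(r/2,r)$ that is a Markov
time for both $y$ and $y'$. Lemmas \ref{l:ws} and \ref{l:girsanov} give
\begin{equation}\label{e:modulus}
\begin{aligned}
\|P_y\circ\theta_t^{-1}-P_{y'}\circ\theta_t^{-1}\|_{\TV}
&\le\|p_s(y,\cdot)-p_s(y',\cdot)\|_{\TV}\\
&\le2\omega_\rho(r)+C_\rho r^{-1/2}\|y-y'\|_{H^1}.
\end{aligned}
\end{equation}

(ii) Let $E_s$ be the event that $s$ is good and $h(s)\in H^1$. It depends only on $\theta_sh$.
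For each $y$ we have $P_y[E_s]=1$ for almost every $s$. By (i) and the separability of $H^1$,
there is a set $\Sigma\subset(0,\infty)$ of full measure such that $P_y[E_s]=1$ for all
$s\in\Sigma$ and $y\in H^1$. Now let $y\in H$ and $s>0$ be arbitrary. Choose a Markov time
$r<s$ with $p_r(y,H^1)=1$ and $s-r\in\Sigma$. Conditioning on $\mathcal{B}_r$ gives $P_y[E_s]=1$.

By Lemmas \ref{l:good}(iii) and \ref{l:ws}, $h$ is then a.s.\ right-continuous in $H^1$ at $s$.
Take Markov times $s_n\downarrow s$, $t>0$, $\phi\in C_b(H^{-4})$ and $B\in\mathcal{B}_s$. Then
$$
\E^{P_y}[\mathbf{1}_B\,\phi(h(s_n+t))]=\E^{P_y}[\mathbf{1}_B\,p_t\phi(h(s_n))],
$$
and by (i) we may let $n\to\infty$. A monotone class argument gives all bounded Borel $\phi$.
The cases $s=0$ and $t=0$ are trivial.

(iii) By \eqref{e:modulus} there is a closed ball $U$ of $H^1$, centred at $0$, on which
$\|p_1(y,\cdot)-p_1(y',\cdot)\|_{\TV}\le\frac12$. By \eqref{e:tight} there is a closed ball $K$ of
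$H^{5/4}$ such that, whenever $\|y\|\le R$, we have $p_s(y,K)\ge\frac12$ for some $s\in(0,1)$.
Since $K$ is compact in $H^1$, Lemma \ref{l:support} applies with $T=2$ to the paths
$g(t)=(1-t)_+y''$, $y''\in K$. It gives $p_{2-s}(y'',U)\ge q$ on $K$, hence $p_2(y,U)\ge q/2$.
So $p_2(y,\cdot)$ and $p_2(y',\cdot)$ each have a part of mass $q/2$ carried by $U$. Applying
$p_1$ yields the claim with $\delta=q/4$.
\end{proof}

\section{Invariant measures and uniform mixing}\label{s:ergodic}
In the first two theorems $L$ and $\nu$ are arbitrary. The first does not need Assumption
\ref{a:noise}.

\begin{theorem}\label{t:universal}
There are $c$, $C$, $R_0$ such that every entropy solution $P$ satisfies
\begin{equation}\label{e:universal}
P\bigl[\sup_{t\le s\le t+1}\|h(s)\|>R\bigr]\le C\e^{-cR^3}
\qquad\text{for all }t>0,\ R\ge R_0(1+1/t).
\end{equation}
Moreover, there exists a stationary entropy solution.
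\end{theorem}

\begin{theorem}\label{t:ergodic}
Under Assumption \ref{a:noise}, every a.s.\ Markov family of entropy solutions has a unique
invariant probability $\mu$. There are $c$, $C$, $R_1$, independent of the family, such that
\begin{gather}
\sup_{y\in H}\|p_t(y,\cdot)-\mu\|_{\TV}\le C\e^{-ct}\qquad\text{for }t\ge0,\label{e:mix}\\
\e^{-CR^3}\le\mu[\,\|y\|>R\,]\le\e^{-cR^3}\qquad\text{for }R\ge R_1.\label{e:tails}
\end{gather}
The measure $\mu$ is carried by $H^\sigma$ for every $\sigma<\frac32$, and has full support
in $H^1$.
\end{theorem}

\begin{theorem}\label{t:stable}
Let $\nu<\kappa^2$. Under Assumption \ref{a:noise}, every a.s.\ Markov family of energy
solutions has a unique invariant probability $\mu$, and for all $y\in H$ and $t,R\ge0$,
$$
\|p_t(y,\cdot)-\mu\|_{\TV}\le C(1+\|y\|)\e^{-ct},\qquad\mu[\,\|y\|>R\,]\le C\e^{-cR^2}.
$$
\end{theorem}

All three proofs rely on Proposition \ref{p:key}. Let $a$, $C_1$ and $M_0$ be its constants,
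and define $\tau_0$ by $3\e^{-a\tau_0}=\frac14$.

\subsection{The proof of Theorem \ref{t:universal}}
Let $b=2C_1\tau_0$ and $R\ge2C_1M_0$. For a regular time $s$, apply Proposition \ref{p:key} to
$P\circ\theta_s^{-1}$, with $M=R/(2C_1)$ and $\tau=3\tau_0$. Since $\tau_0/M=b/R$, we obtain
\begin{equation}\label{e:halve}
P\Bigl[\,\|h(s)\|\le2R,\ \sup_{[s+b/R,\,s+3b/R]}\|h\|>R\Bigr]\le C\e^{-cR^3}.
\end{equation}
Fix $T\ge4b/R$ and set
$$
q(R)=\sup_{4b/R\le t\le T}P\bigl[\sup_{[t,\,t+b/R]}\|h\|>R\bigr].
$$
Given $t\in[4b/R,T]$, choose a regular $s\in[t-2b/R,\,t-b/R]$. The interval in \eqref{e:halve}
contains $[t,t+b/R]$, and $s\ge4b/(2R)$. Therefore
$$
q(R)\le q(2R)+C\e^{-cR^3}.
$$
Paths are locally bounded in $H$, so $q(2^jR)\to0$ as $j\to\infty$. Summing over $j$ gives
$q(R)\le C\e^{-cR^3}$, with constants independent of $T$ and $P$. We cover $[t,t+1]$ by
$\lceil R/b\rceil$ intervals of length $b/R$ and decrease $c$ to obtain \eqref{e:universal}.

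Next let $P$ be any entropy solution. The averages
$P^n=\frac1n\int_2^{n+2}P\circ\theta_s^{-1}\,ds$ are entropy solutions. For each integer $k\ge2$,
use \eqref{e:universal} at a regular time in $(k-1,k)$, and \eqref{e:tight} with $T=2$ from that
time on. This shows that
$$
\lim_{\rho\to\infty}\ \sup_{k\ge2}\int_k^{k+1}P[\,\|h(s)\|_{H^{5/4}}>\rho\,]\,ds=0 .
$$
So the initial laws of the $P^n$ are tight on $H$. By Lemma \ref{l:compact} a subsequence
converges to an entropy solution. The limit is stationary, because $\theta_t$ is continuous on
$\Omega$ and $\|P^n\circ\theta_t^{-1}-P^n\|_{\TV}\le t/n$.\qed

\subsection{The proof of Theorem \ref{t:ergodic}}
By \eqref{e:universal} there is $R$ such that $p_1(y,\cdot)$ gives mass at least $\frac12$ to the
ball of radius $R$, for every $y\in H$. By Theorem \ref{t:feller},
$$
\|p_4(y,\cdot)-p_4(y',\cdot)\|_{\TV}\le1-\delta/2\qquad\text{for all }y,y'\in H .
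$$
Hence $p_4$ is a strict contraction, in total variation, on the probabilities on $H$. Let $\mu$
be its unique fixed point. Each $\mu p_t$ is also a fixed point, so $\mu$ is invariant, and
\eqref{e:mix} follows.

The mixture $P=\int P_y\,\mu(dy)$ is an entropy solution, and all its marginals equal $\mu$.
So \eqref{e:universal} gives the upper bound in \eqref{e:tails}. For $\sigma<\frac32$ we have
$V+Z\in H^\sigma$ at almost every time, hence $\mu(H^\sigma)=1$. Full support follows from
invariance and Lemma \ref{l:support}, applied to segments in $H^1$.

It remains to prove the lower bound. Let $M\ge M_0$ and $N=\lceil M^3\rceil$, and take $v$,
$\zeta$ and the event $G$ as in \eqref{e:split} and \eqref{e:G}, with $\tau=1$. Lemma
\ref{l:coercive} and Lemma \ref{l:ito} with $\Lambda=0$ show that, on $G$ and for $t\le1$,
\begin{equation}\label{e:slope}
c_0M\int_0^t\|v_x\|^2dr\le\tfrac52\|h(0)\|^2+CM^3t+m(t),
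\qquad\langle m\rangle_t\le25\bar\alpha^2\int_0^t\|v\|^2dr .
\end{equation}
Testing the equation with $e_1$ gives, again on $G$ and for $t\le1$,
\begin{equation}\label{e:mode}
|\langle h(t)-h(0)-W(t),e_1\rangle|\le C\int_0^t(1+\|v_x\|^2)\,dr .
\end{equation}
Let $T=1/M$, $\eps\in(0,1]$ and
$$
B=\Bigl\{\|h(0)\|\le M,\quad\|h(T)\|\le M,\quad\int_0^T\|h\|^2dr\le\eps^2M\Bigr\}.
$$
By \eqref{e:slope} and \eqref{e:mode} there is $K\ge1$, independent of $\eps$ and $M$, such that
\begin{equation}\label{e:K}
|\beta_1(T)|\le KM\qquad\text{on }B\cap G\cap\{m(T)\le M^2\}.
\end{equation}
For $M$ large in terms of $\eps$, we have $\int_0^T\|v\|^2dr\le3\eps^2M$ on $B\cap G$. The
exponential martingale inequality then gives
$$
P[B\cap G\cap\{m(T)>M^2\}]\le\exp\bigl(-M^3/(150\bar\alpha^2\eps^2)\bigr).
$$
Fix $\eps$ so that the right-hand side is at most $\e^{-2K^2M^3}$. The event $G$ is independent
of $\beta_1$, and $P[G]\ge\frac12$ for large $M$ by Lemma \ref{l:gauss}. Since $\beta_1(T)$ has
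variance $1/M$, \eqref{e:K} gives, for large $M$,
\begin{equation}\label{e:Bc}
\tfrac12\e^{-K^2M^3}\le P[G\cap\{|\beta_1(T)|>KM\}]\le P[B^c]+\e^{-2K^2M^3}.
\end{equation}

Now set $R=\eps M/2$ and $q=\mu[\,\|y\|>R\,]$, so that $\eps^2M=4R^2T$. If the third condition in
$B$ fails, then $\int_0^T\|h\|^2\mathbf{1}_{\{\|h\|>R\}}dr>3R^2T$. By the inequalities of Markov
and Cauchy--Schwarz,
$$
P[B^c]\le2q+\frac1{3R^2}\int_{\{\|y\|>R\}}\|y\|^2\,\mu(dy)\le C\sqrt q,
$$
since the fourth moment of $\mu$ is controlled by the upper bound in \eqref{e:tails}. With
\eqref{e:Bc} this gives $q\ge c\,\e^{-2K^2M^3}$, which is the lower bound.\qed

\subsection{The proof of Theorem \ref{t:stable}}
Apply Proposition \ref{p:key} with $\lambda=1$ and $\tau=\tau_0$, and integrate the tail bound in
$M$. This gives $\E^{P_y}\|h(t)\|\le3\e^{-at}\|y\|+C$ for $t\le\tau_0$. At $t=\tau_0$ the factor of
$\|y\|$ is $\frac14$, so by the Markov property
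$$
\E^{P_y}\|h(t)\|\le C\e^{-ct}\|y\|+C\qquad\text{for all }t\ge0 .
$$
We use Harris' theorem in the form of \cite[Theorem 1.5]{HMS}. It assumes that a function
$\mathcal{V}\ge0$ satisfies $p_t\mathcal{V}\le C\e^{-ct}\mathcal{V}+C$ for all $t$, and that on each
sublevel set of $\mathcal{V}$ one has $\|p_t(y,\cdot)-p_t(y',\cdot)\|_{\TV}\le1-\delta$ for some
$t,\delta>0$. It concludes that there is a unique invariant probability $\mu$, and that
$\|p_t(y,\cdot)-\mu\|_{\TV}\le C'\e^{-c't}(1+\mathcal{V}(y))$. By Theorem \ref{t:feller} it applies
with $\mathcal{V}(y)=\|y\|$.

Finally, Proposition \ref{p:key} for $\int P_y\,\mu(dy)$, at time $\tau_0$ and with $M=R/(2C_1)$, gives
$\mu[\|y\|>R]\le\mu[\|y\|>2R]+C\e^{-cR^2}$ for large $R$. We sum over the levels $2^jR$.\qed

\subsection{Optimality of the time scale}
\begin{proposition}
There is $c>0$ with the following property. For every small $t>0$ there is $y\in H$ such that
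$P[\,\|h(t)\|\ge c/t\,]\ge\frac12$ for all entropy solutions $P$ starting at $y$.
\end{proposition}
\begin{proof}
Let $M=\eps^2/t$ and $y=\eps Me_1$. Apply \eqref{e:expmart} to the local martingale in \eqref{e:slope},
with $\vartheta$ a small multiple of $M$. With probability tending to $1$ as $t\downarrow0$, the
event $G$ occurs, $|\langle W(t),e_1\rangle|\le1$, and
$m(t)\le\eps^2M^2+\frac{c_0}2M\int_0^t\|v_x\|^2dr$. Then \eqref{e:slope} gives
$\int_0^t\|v_x\|^2dr\le C\eps^2M$, and \eqref{e:mode} gives
$\langle h(t),e_1\rangle\ge\eps M-C\eps^2M-C$. For a small fixed $\eps$ and small $t$, this exceeds
$\eps M/2=\eps^3/(2t)$.
\end{proof}

\section{A priori estimates}\label{s:apriori}
\subsection{Bounds on finite time intervals}
For $F(r)=r^2/2$, \eqref{e:interp} and Young's inequality give
$$
\Rm_F(V,z)\le\tfrac12\|V_{xx}\|^2+C(1+\|z_x\|_{L^\infty}^4)(1+\|V\|^2).
$$
Consider an energy path with $h(0)=y$ and $Z=z$, for which we put $\eps=0$, or a Galerkin
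approximation of \eqref{e:reg}. By Gronwall's lemma,
\begin{equation}\label{e:energy}
\|V(t)\|^2+\int_0^t\bigl(\|V_{xx}\|^2+\eps\|V_x\|_{L^6}^6\bigr)dr\le\|y\|^2+Kt,\qquad t\le T,
\end{equation}
where $K$ depends only on $T$ and on upper bounds for $\|y\|$ and
$\sup_{[0,T]}\|z_x\|_{L^\infty}$. We combine this with the regularity of $Z$ under $\gamma$ and
Chebyshev's inequality in time. For all $R$ and $T$ we obtain
\begin{equation}\label{e:tight}
\lim_{\rho\to\infty}\ \sup_P\int_0^TP\bigl[\,\|h(0)\|\le R,\ \|h(t)\|_{H^{5/4}}>\rho\,\bigr]\,dt=0,
\end{equation}
where the supremum is over all energy solutions.

By \eqref{e:energy} and \eqref{e:interp}, $\dot V$ is bounded in $L^{6/5}H^{-2}$, and the term
$\eps(V_x^5)_x$ is $O(\eps^{1/6})$ in this space. By the Aubin--Lions--Simon theorem \cite{Si}, a
family of such $V$ with common bounds on the data is relatively compact in
\begin{equation}\label{e:space}
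C([0,T];H^{-4})\cap L^2(0,T;H^1).
\end{equation}

\begin{lemma}\label{l:reg}
Let $\eps\in(0,1]$, $y\in H$ and $z\in\mathcal{Z}$. Then \eqref{e:reg} has a unique solution in
$L^\infty H\cap L^2H^2\cap L^6W^{1,6}$, for every $T$. Its restriction to $[0,s]$ is a measurable
function of $z|_{[0,s]}$. It satisfies \eqref{e:energy}. It also satisfies
\textsf{\upshape[P3]}, with $z$ in place of $Z$ and with $C_F\,\eps\|w_x\|_{L^6}^6$ added to the
right-hand side.
\end{lemma}
\begin{proof}
A subsequence of the Galerkin approximations converges in the space \eqref{e:space}. Their
derivatives $V_x$ are bounded in $L^6L^6$, hence converge in $L^5L^5$. So the limit solves
\eqref{e:reg} and satisfies \eqref{e:energy}.

For any solution in the stated class, $\dot v=(f_1)_{xx}+(f_2)_x$ with $f_1\in L^2L^2$ and
$f_2\in L^{6/5}L^{6/5}$. Let $v_\delta$ be a mollification of $v$ in space. Since $v_x\in L^6L^6$,
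we have $(F'(v_\delta))_{xx}\to(F'(v))_{xx}$ in $L^2L^2$ and $(F'(v_\delta))_x\to(F'(v))_x$ in
$L^6L^6$. The chain rule for $v_\delta$ therefore passes to the limit, and
$\frac d{dt}\Psi_F(v)=\langle\dot v,F'(v)\rangle$. The last claim now follows from
\eqref{e:identity} and
$$
\langle(V_x^5)_x,F'(v)\rangle=-\int_\T F''(v)(V_x-w_x)V_x^5\,dx\le C_F\|w_x\|_{L^6}^6 .
$$
The chain rule also applies to the squared norm of the difference $d$ of two solutions. Since
$r\mapsto r^5$ is increasing, $d$ satisfies \eqref{e:diff}, with $u$ one of the two paths. So
$d=0$. By uniqueness the whole Galerkin sequence converges, which gives the measurability.
\end{proof}

\begin{lemma}\label{l:closed}
Let $y_n\to y$ in $H$, $z_n\to z$ in $\mathcal{Z}$, $\eps_n\in[0,1]$ and
$h_n\in S_{\eps_n}(y_n,z_n)$. Then $(h_n)$ is relatively compact in $\Omega$. If $\eps_n\to0$,
every limit point belongs to $S_0(y,z)$.
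\end{lemma}
\begin{proof}
Along a subsequence, and for every $T$, the functions $V_n=h_n-z_n$ converge to some $V$ in the
space \eqref{e:space} and weakly in $L^2H^2$. This proves the first claim. We may assume that $V_n$
and $V_{n,x}$ converge almost everywhere. By \eqref{e:interp}, $V_{n,x}$ is bounded in
$L^{10/3}L^{10/3}$, so it converges in $L^3L^3$.

Let $\eps_n\to0$ and $h=V+z$. Then \eqref{e:V} holds with $V(0)=y$. Hence $Z=z$ for the path $h$,
and \textsf{[P1]} holds. The bound $\|V(t)\|^2\le\|y\|^2+Kt$ and weak continuity give \textsf{[P2]}.

Fix $F$ and $w$, and test the inequality for $v_n=V_n-w$ with a non-negative function of time. The
terms containing $\Psi_F$ and $F'$ converge, since $v_n\to v$ in $L^2L^2$. In $\Rm_F$, the factor
multiplying $v_{n,xx}$ converges strongly in $L^2L^2$. The other terms of $\Rm_F$ are at most cubic
in $v_{n,x}$, with bounded coefficients that converge almost everywhere. So the term $\Rm_F$
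converges. Finally, $\sqrt{F''(v_n)}\,v_{n,xx}$ converges weakly in $L^2L^2$ to
$\sqrt{F''(v)}\,v_{xx}$, and Fatou's lemma applies to the non-negative quartic part of $\D_F$. So the
term $\D_F$ is lower semi-continuous, and \textsf{[P3]} follows.
\end{proof}

\begin{remark}\label{r:borel}
By the lemma, $\{(h,y,z):h\in S_0(y,z)\}$ is closed in $\Omega\times H\times\mathcal{Z}$. Its
projection on $\Omega$ is injective, so entropy paths form a Borel set by the Lusin--Souslin theorem.
The same proof applies to energy paths.
\end{remark}

\subsection{Dissipation produced by the non-linearity}
We treat two cases together. Each has a free parameter $M\ge1$, an entropy $F$ with
$F(0)=F'(0)=0$, and a rate $\lambda$.
\begin{enumerate}
\item[(E)] $P$ is an entropy solution, $F''(r)=3-\arctan(r/M)$ and $\lambda=M$.
\item[(S)] $\nu<\kappa^2$, $P$ is an energy solution, $F(r)=r^2/2$ and $\lambda=1$.
\end{enumerate}
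In case (E),
\begin{equation}\label{e:FM}
F'''(r)=-\frac M{M^2+r^2},\qquad
|F''''(r)|=\frac{2M|r|}{(M^2+r^2)^2}\le|F'''(r)|\le1,
\end{equation}
so $F$ is an entropy. In both cases $1\le F''\le5$. Hence
$\frac12\|v\|^2\le\Psi_F(v)\le\frac52\|v\|^2$ and $\|F'(v)\|\le5\|v\|$.

\begin{lemma}\label{l:coercive}
There are $M_0\ge1$ and $\delta_0,c_0,C_0>0$ such that, in either case,
$$
\D_F(v)-\Rm_F(v,\zeta)\ge c_0\lambda\|v_x\|^2-C_0\lambda M^2
$$
whenever $M\ge M_0$, $v\in H^2$ and $\|\zeta_x\|_{L^\infty}\le\delta_0$.
\end{lemma}
\begin{proof}
In case (E) take $\delta_0\le1$ and set $J=\int_\T Mv_x^4/(M^2+v^2)\,dx$. By \eqref{e:FM},
$\D_F(v)\ge\|v_{xx}\|^2+\frac13J$. Since $2|v_x|^3\le\frac16v_x^4+6v_x^2$,
\begin{align*}
|\Rm_F(v,\zeta)|
&\le\int_\T\Bigl((5|v_{xx}|+|F'''|v_x^2)(2|v_x|+1)+5|\nu|(v_x^2+|v_x|)\Bigr)dx\\
&\le\|v_{xx}\|^2+\tfrac16J+C(1+\|v_x\|^2),
\end{align*}
with $C$ independent of $M$. Pointwise,
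$$
\frac{v_x^4}{M^2+v^2}\ge2\kappa^2v_x^2-\kappa^4(M^2+v^2).
$$
We integrate and use Poincar\'e's inequality to get $J\ge\kappa^2M\|v_x\|^2-\kappa^4LM^3$. Therefore
$$
\D_F(v)-\Rm_F(v,\zeta)\ge\bigl(\tfrac16\kappa^2M-C\bigr)\|v_x\|^2-\tfrac16\kappa^4LM^3-C,
$$
which is the claim for large $M$.

In case (S), Poincar\'e's inequality gives
$$
\D_F(v)-\Rm_F(v,\zeta)\ge\bigl(1-\nu_+\kappa^{-2}-2\delta_0\kappa^{-1}\bigr)\|v_{xx}\|^2-C\|v_{xx}\|,
$$
and it is enough to take $\delta_0$ small.
\end{proof}

To make $\zeta$ small we put only the high modes of the noise into it. Given $N\ge1$ and $\tau>0$, set
\begin{gather}
\zeta=Z-\Pi_NZ,\qquad v=h-\zeta,\qquad X=\Psi_F(v),\label{e:split}\\
G=\bigl\{\sup_{t\le\tau}\|\zeta_x(t)\|_{L^\infty}\le\delta_0\bigr\}.\label{e:G}
\end{gather}
The low modes are handled by the following substitute for It\^o's formula.

\begin{lemma}\label{l:ito}
Let $\Lambda\ge0$ and $m(t)=\int_0^t\e^{\Lambda r}\langle F'(v),\Pi_N\,dW\rangle$. In either case,
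$P$-a.s.\ and for all $t\ge0$,
$$
\e^{\Lambda t}X(t)+\int_0^t\e^{\Lambda r}
\bigl(\D_F(v)-\Rm_F(v,\zeta)-\Lambda X-\tfrac52\bar\alpha^2N\bigr)dr\le X(0)+m(t).
$$
\end{lemma}
\begin{proof}
Let $Y=\Pi_NZ$, so that $v=V+Y$ and $dY=AY\,dt+\Pi_N\,dW$. Fix $t$ and a deterministic partition
$0=t_0<\dots<t_n=t$ in which $t_0,\dots,t_{n-1}$ are regular. Along each path,
\eqref{e:integrated} holds for all $w$ at once. So on $[t_j,t_{j+1}]$ we may use the anticipating
choice $w\equiv-Y(t_{j+1})$. On this interval write $\hat v=V+Y(t_{j+1})$ and
$\hat\zeta=Z-Y(t_{j+1})$, and let $\Delta_j=Y(t_{j+1})-Y(t_j)$. Then $\hat v(t_{j+1})=v(t_{j+1})$ and
$\hat v(t_j)=v(t_j)+\Delta_j$. Taylor's formula for $\Psi_F(\hat v(t_j))$ gives
\begin{multline*}
X(t_{j+1})-X(t_j)+\int_{t_j}^{t_{j+1}}\bigl(\D_F(\hat v)-\Rm_F(\hat v,\hat\zeta)
+\langle AY(t_{j+1}),F'(\hat v)\rangle\bigr)dr\\
\le\langle F'(v(t_j)),\Delta_j\rangle+\tfrac52\|\Delta_j\|^2 .
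\end{multline*}
We multiply by $\e^{\Lambda t_j}$, sum over $j$, and let the mesh tend to $0$.

By Lemma \ref{l:good}(i), $v$ is a.s.\ bounded in $H$ on $[0,t]$ and continuous at almost every time.
After summation by parts, the terms in $X$ therefore converge to
$\e^{\Lambda t}X(t)-X(0)-\int_0^t\Lambda\e^{\Lambda r}X\,dr$. For the same reason, the adapted step
processes $\e^{\Lambda t_j}F'(v(t_j))$ converge a.s.\ in $L^2(0,t;L^2)$. So the first sum on the right
converges in probability to $\int_0^t\e^{\Lambda r}\langle F'(v),dY\rangle$. The second converges in
probability to $\frac52\sum_{k\le N}\alpha_k^2\int_0^t\e^{\Lambda r}dr$.

The difference $\hat v-v=\zeta-\hat\zeta$ tends to $0$ in $C^2(\T)$, uniformly in time. Hence the term
$\Rm_F$ converges by dominated convergence, and Fatou's lemma applies to $\D_F$. The term in $AY$
converges, and cancels the drift of $dY$. This proves the inequality a.s.\ for each rational $t$. It
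extends to all $t$ by the lower semi-continuity of $X$.
\end{proof}

\begin{proposition}\label{p:key}
There are $a,C_1>0$ with the following property. For each $\tau>0$ there are $c_\tau,C_\tau>0$ such
that, in either case and for all $M\ge M_0$,
$$
P\bigl[\,\|h(t)\|\le3\e^{-a\lambda t}\|h(0)\|+C_1M\ \text{ for all }t\le\tau/\lambda\,\bigr]
\ge1-C_\tau\e^{-c_\tau\lambda M^2}.
$$
\end{proposition}
\begin{proof}
Take $N=\lceil\lambda M^2\rceil$, $a=c_0\kappa^2/10$ and $\Lambda=2a\lambda$. Then
$\Lambda X\le\frac12c_0\lambda\|v_x\|^2$. On $G$ and for $t\le\tau/\lambda$, Lemmas \ref{l:coercive} and
\ref{l:ito} give
\begin{equation}\label{e:weighted}
\e^{\Lambda t}X(t)+\frac{c_0\lambda}2\int_0^t\e^{\Lambda r}\|v_x\|^2dr
\le X(0)+CM^2\e^{\Lambda t}+m(t),
\end{equation}
with $C$ independent of $\tau$. For the same $t$,
$$
\langle m\rangle_t\le25\bar\alpha^2\kappa^{-2}\e^{2a\tau}\int_0^t\e^{\Lambda r}\|v_x\|^2dr .
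$$
So, if $\vartheta$ is a small multiple of $\lambda$, depending on $\tau$, then
$\vartheta\langle m\rangle_t$ is at most the second term of \eqref{e:weighted}. Since
$\exp(2\vartheta m-2\vartheta^2\langle m\rangle)$ is a supermartingale,
\begin{equation}\label{e:expmart}
P\bigl[\sup_{t\ge0}\,(m(t)-\vartheta\langle m\rangle_t)>k\bigr]\le\e^{-2\vartheta k},\qquad k>0 .
\end{equation}
Take $k=M^2$. On $G$, and outside the event in \eqref{e:expmart}, we obtain
$\|v(t)\|^2\le5\e^{-\Lambda t}\|h(0)\|^2+CM^2$. Moreover $\|h-v\|\le C$ on $G$, and
$P[G^c]\le C_\tau\e^{-cN}$ by Lemma \ref{l:gauss}.
\end{proof}

\section{A technical tool}\label{s:tools}
We close with the Gaussian estimate used above.
\begin{lemma}\label{l:gauss}
The process $Z(t)=\int_0^t\e^{(t-r)A}\,dW$ belongs a.s.\ to $\mathcal{Z}$. For all $\tau,\delta_0>0$
there are $c,C>0$ such that
$$
P\bigl[\sup_{t\le\tau}\|\partial_x(Z-\Pi_NZ)(t)\|_{L^\infty}>\delta_0\bigr]\le C\e^{-cN},\qquad N\ge1 .
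$$
\end{lemma}
\begin{proof}
The coefficients $Z_k=\langle Z,e_k\rangle$ are independent centred Gaussian processes. They satisfy
$\E Z_k(t)^2\le Ck^{-4}$ and $\E(Z_k(t)-Z_k(s))^2\le C\min\{|t-s|,k^{-4}\}$. Let
$g=\partial_x(Z-\Pi_NZ)$. Summing over $k>N$ gives
$$
\E g(t,x)^2\le\frac C{N+1},\qquad
\E\bigl(g(t,x)-g(s,x')\bigr)^2\le C\bigl(|t-s|^{1/4}+|x-x'|\bigr),
$$
uniformly in $N\ge0$. For $N=0$, Kolmogorov's criterion yields the first claim. By Dudley's entropy
bound \cite[Theorem 1.3.3]{AT},
$$
\E\sup_{[0,\tau]\times\T}(\pm g)\le C_\tau\int_0^{C/\sqrt N}\sqrt{\log(2+1/r)}\,dr,
$$
which is less than $\delta_0/2$ for large $N$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} says
that such a supremum exceeds its mean by $r$ with probability at most
$\exp(-r^2/(2\sup\E g^2))$. Taking $r=\delta_0/2$ proves the estimate for large $N$, and the remaining
$N$ are covered by enlarging $C$.
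\end{proof}

\end{document}
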